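\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Br}{\mathfrak{B}^r}
\newcommand{\Dg}{\mathcal{D}^\gamma_{p,q}}
\newcommand{\bDg}{\bar{\mathcal{D}}^\gamma_{p,q}}

\begin{document}
\title{The reconstruction theorem from a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hairer's reconstruction theorem. The local expansions are multiplied by a partition of unity and added up, and the mesh is sent to zero. Existence, uniqueness and all bounds then follow from the fact that a product of two rescaled test functions is a multiple of a rescaled test function. No wavelets, semigroups, vanishing moments or smooth approximations of models are needed. The proof covers every scaling and all Besov indices $p,q\in[1,\infty]$, and it includes the Lipschitz dependence on the model.
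\end{abstract}

\maketitle

\section{Introduction}

The reconstruction theorem is what connects the abstract side of regularity structures with the equations one wants to solve: it turns local expansions which fit together to an order $\gamma>0$ into a single distribution. Known proofs rest on wavelets, see~\cite{Hai14,HL17}, on Littlewood--Paley theory, see~\cite{GIP15}, on semigroups, see~\cite{OW19,BH25,Hos23,Bai25}, on specially built mollifiers, see~\cite{FH20,CZ20,BL21,ZK23}, or on approximation by smooth models, see~\cite{ST18}. We prove the theorem in the Besov form stated by Singh and Teichmann in~\cite[Theorem 4.1]{ST18}. As there, the case $\gamma\le0$ is not considered.

Write $F_y$ for the expansion at the point $y$. The shortest of the above proofs approximate the reconstruction by the \emph{functions} $y\mapsto\langle F_y,\rho^t_y\rangle$, where $\rho^t_y$ is a kernel of width $t$ centred at $y$. This smoothing has a price. In~\cite{CZ20,ZK23} one constructs a kernel with vanishing moments and with a convolution identity between consecutive scales. Each dyadic increment then has two parts, and one of them is summable only after a Taylor expansion of the test function. A semigroup provides the convolution identity for free, but the short arguments in~\cite{Hos23,Bai25} give the reconstruction bound for $q=\infty$ and with the kernel as the only test function, so that general test functions require a further step. We do not smooth at all, and use instead the \emph{distributions}
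\[
R_tF=\int_{\R^d}\rho^t_y\,F_y\,dy\,,
\]
where $\rho^t_yF_y$ is the product of a smooth function and a distribution, and $\rho$ is any bump function of integral one. The proof consists of three observations:
\begin{itemize}
\item If $F_y$ does not depend on $y$, then $R_t$ returns it \emph{exactly}. Hence $R_tF$ and $R_{t/2}F$ are both close to $F_x$, and so to each other, when tested near $x$ at scale $t$.
\item A distribution which is small at scale $t$ is, up to a constant, just as small at all larger scales. Hence the differences $R_{t/2}F-R_tF$ can be summed. The same fact gives uniqueness.
\item The construction is linear in $F$, so the comparison of two models needs no new argument.
\end{itemize}

The closest earlier argument is in~\cite{ST18}. In the proof of their Proposition~4.3, Singh and Teichmann telescope over dyadic scales and multiply two consecutive partitions of unity, and we owe this idea to them. They use it, with local averages on grids, to estimate the explicit reconstruction operator of a smooth model. General models are then reached by mollifying models and by a density theorem for modelled distributions, see \cite[Sections 2 and 3]{ST18}. Our point is that a partition of unity already \emph{constructs} the operator for every model, so those two approximation results are neither used nor reproved here. The language of germs is that of Caravenna and Zambotti~\cite{CZ20}. Measuring coherence by an average over shifts, and deriving convergence and the bound from one estimate, are features of Zorin-Kranich's proof~\cite{ZK23}. Dyadic refinement is familiar from the sewing lemma, see~\cite{Gub04,FH20}, and the gluing formula from the Mayer--Vietoris argument, see~\cite[\S8]{BT82}.

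The main result is Theorem~\ref{thm:main}. Readers who know the definitions will find the core of its proof in Lemma~\ref{lem:gluing} and Proposition~\ref{prop:germs}. No result from the papers above is used in the proof.

\section{Gluing in regularity structures}

This section fixes the notation, which follows~\cite{HL17,ST18}, and proves two estimates on the operators $R_t$.

\subsection{Setup and notation}

Fix $\gamma>0$, $p,q\in[1,\infty]$, $r\in\N$ and a scaling $\s=(\s_1,\dots,\s_d)$ of positive integers. We write $|\s|=\sum_i\s_i$, $|k|_\s=\sum_i\s_ik_i$ and $\|x\|_\s=\max_i|x_i|^{1/\s_i}$. The ball $B_\delta=\{\|x\|_\s\le\delta\}$ is a symmetric box of volume $2^d\delta^{|\s|}$, and $\fint_{B_\delta}$ denotes the average over it. All scales $\delta,t$ lie in $(0,1]$. We abbreviate
\[
L^p=L^p(\R^d,dx),\qquad L^q_\delta=L^q\big((0,1],\delta^{-1}d\delta\big),\qquad L^q_h=L^q\big(B_1,\|h\|_\s^{-|\s|}dh\big).
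\]

Let $\Br$ be the set of smooth $\eta$ supported in $B_1$ with $\|D^k\eta\|_\infty\le1$ for $|k|_\s\le r$, and let $\eta^\delta_x(z)=\delta^{-|\s|}\eta\big(\delta^{-\s_1}(z_1-x_1),\dots,\delta^{-\s_d}(z_d-x_d)\big)$. Thus a smooth function $\psi$ is of the form $\eta^\delta_x$ with $\eta\in\Br$ if and only if
\begin{equation}\label{eq:bump}
\operatorname{supp}\psi\subset x+B_\delta\qquad\text{and}\qquad\|D^k\psi\|_\infty\le\delta^{-|\s|-|k|_\s}\quad\text{for }|k|_\s\le r\,.
\end{equation}
For a linear functional $\xi$ on $C_c^\infty(\R^d)$ we set
\[
|\xi|_{x,\delta}:=\sup_{\eta\in\Br}|\langle\xi,\eta^\delta_x\rangle|\,,\qquad\|\xi\|_*:=\sup_{x\in\R^d}|\xi|_{x,1}\,.
\]
Every test function is a finite linear combination of functions $\eta^1_x$ with $\eta\in\Br$ and $x\in\mathbb{Z}^d$, the coefficients being controlled by its local $C^r$ norms. Hence the functionals with $\|\xi\|_*<\infty$ are tempered distributions, and they form a Banach space.

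Let $\mathcal{T}=(A,T,G)$ be a regularity structure. That is, $A\subset\R$ is locally finite and bounded below, $T=\bigoplus_{\zeta\in A}T_\zeta$ is a sum of Banach spaces, and $G$ is a group of continuous linear maps on $T$ with $(\Gamma-\mathrm{id})T_\zeta\subset T_{<\zeta}$ for $\Gamma\in G$. We write $|\tau|_\zeta$ for the norm of the component of $\tau$ in $T_\zeta$. Sums over $\zeta$ always run over the finite set $A\cap(-\infty,\gamma)$.

A \emph{model} $Z=(\Pi,\Gamma)$ consists of linear maps $\Pi_x:T\to\mathcal{D}'(\R^d)$ and elements $\Gamma_{x,y}\in G$ such that $\Pi_x\Gamma_{x,y}=\Pi_y$, $\Gamma_{x,y}\Gamma_{y,z}=\Gamma_{x,z}$ and
\begin{equation}\label{eq:model}
|\Pi_x\tau|_{x,\delta}\le\|\Pi\|_\gamma\,\delta^\zeta|\tau|_\zeta\,,\qquad|\Gamma_{x,y}\tau|_\beta\le\|\Gamma\|_\gamma\,\|x-y\|_\s^{\zeta-\beta}|\tau|_\zeta
\end{equation}
for $\tau\in T_\zeta$, $\beta<\zeta<\gamma$ and $\|x-y\|_\s<1$. Here $\|\Pi\|_\gamma$ and $\|\Gamma\|_\gamma$ are the best constants, which are required to be finite. For a second model $\bar Z=(\bar\Pi,\bar\Gamma)$ one defines $\|\Pi-\bar\Pi\|_\gamma$ in the same way.

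\begin{definition}
For measurable $f:\R^d\to T_{<\gamma}$ let $\Delta_hf(x):=f(x+h)-\Gamma_{x+h,x}f(x)$. The space $\Dg$ of modelled distributions consists of those $f$ for which
\[
\|f\|_{\Dg}:=\sum_\zeta\big\||f|_\zeta\big\|_{L^p}+\sum_\zeta\Big\|\,\|h\|_\s^{\zeta-\gamma}\big\||\Delta_hf|_\zeta\big\|_{L^p}\Big\|_{L^q_h}<\infty\,.
\]
If $\bar f$ lies in the space $\bDg$ of a second model, $\|f,\bar f\|_{\Dg}$ is the same expression with $f-\bar f$ in place of $f$ and $\Delta_hf-\bar\Delta_h\bar f$ in place of $\Delta_hf$.
\end{definition}

\subsection{Size and coherence of a germ}

\begin{definition}
A germ is a family $F=(F_x)_{x\in\R^d}$ of distributions such that $x\mapsto\langle F_x,\psi\rangle$ is measurable for every test function $\psi$. Its size and its modulus of coherence at scale $\delta$ are
\[
N_\delta(F):=\big\||F_x|_{x,\delta}\big\|_{L^p}\,,\qquad\omega_F(\delta):=\fint_{B_\delta}\big\||F_{x-h}-F_x|_{x,\delta}\big\|_{L^p}\,dh\,.
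\]
A distribution $\xi$ is identified with the constant germ $F_x=\xi$.
\end{definition}

The routine measurability checks are in the appendix. For $\beta<0$ the norm of the Besov space $\mathcal{B}^\beta_{p,q}$ is $\|\delta^{-\beta}N_\delta(\xi)\|_{L^q_\delta}$. For $\beta\ge0$ one keeps in this expression only those $\eta$ which annihilate polynomials of scaled degree at most $\beta$, and adds $N_1(\xi)$. This is \cite[Definition 2.1]{HL17}, where $r>|\beta|$ is required. Since increasing $r$ only decreases $N_\delta$, we have in every case
\begin{equation}\label{eq:besov}
\|\xi\|_{\mathcal{B}^\beta_{p,q}}\le N_1(\xi)+\big\|\delta^{-\beta}N_\delta(\xi)\big\|_{L^q_\delta}\,.
\end{equation}

\subsection{Gluing a germ}

Fix a smooth function $\rho$ supported in $B_1$ with $\int\rho=1$. Constants hidden in $\lesssim$ depend only on $\rho$, $\s$, $r$ and the exponents, never on scales, germs or models. For a germ $F$ with $N_t(F)<\infty$ we define
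\begin{equation}\label{eq:Rt}
\langle R_tF,\psi\rangle:=\int_{\R^d}\langle F_y,\rho^t_y\,\psi\rangle\,dy\,.
\end{equation}
The functions $\rho^t_y$ form a partition of unity indexed by $y$: we have $\int\rho^t_y\,\psi\,dy=\psi$, as a Riemann integral in $C_c^\infty$. Therefore
\begin{equation}\label{eq:exact}
\int_{\R^d}\langle\xi,\rho^t_y\,\psi\rangle\,dy=\langle\xi,\psi\rangle\,,\qquad\text{i.e.}\quad R_t\xi=\xi\,,
\end{equation}
for every distribution $\xi$.

\begin{lemma}\label{lem:gluing}
Let $t\le\delta$ and let $F$ be a germ with $N_t(F)<\infty$. Then the integral \eqref{eq:Rt} converges absolutely and
\begin{align}
\|R_tF\|_*+N_\delta(R_tF)&\lesssim N_t(F)\,,\label{eq:size}\\
N_\delta(R_tF-F)&\lesssim\omega_F(\delta)\qquad\text{if }t\ge\delta/2\,.\label{eq:close}
\end{align}
In particular, by \eqref{eq:exact}, every distribution $\xi$ satisfies
\begin{equation}\label{eq:coarse}
\|\xi\|_*+N_\delta(\xi)\lesssim N_t(\xi)\qquad\text{for }t\le\delta\,.
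\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in\Br$. The product $\rho^t_y\eta^\delta_x$ is supported in $(y+B_t)\cap(x+B_\delta)$. Since $B_\delta$ is a symmetric box, the product vanishes unless $y=x-2h$ with $h\in B_\delta$. As $t\le\delta$, the Leibniz rule gives
\[
\|D^k(\rho^t_y\eta^\delta_x)\|_\infty\lesssim\delta^{-|\s|}\,t^{-|\s|-|k|_\s}\qquad\text{for }|k|_\s\le r\,.
\]
Comparing with \eqref{eq:bump}, we obtain for every distribution $\xi$
\begin{align}
|\langle\xi,\rho^t_y\eta^\delta_x\rangle|&\lesssim\delta^{-|\s|}\,|\xi|_{y,t}\,,\label{eq:prod1}\\
|\langle\xi,\rho^t_y\eta^\delta_x\rangle|&\lesssim\delta^{-|\s|}\min\big\{|\xi|_{x,\delta},\,|\xi|_{y,\delta}\big\}\qquad\text{if }t\ge\delta/2\,.\label{eq:prod2}
\end{align}
By \eqref{eq:prod1},
\[
\sup_{\eta\in\Br}\int|\langle F_y,\rho^t_y\eta^\delta_x\rangle|\,dy\lesssim\fint_{B_\delta}|F_{x-2h}|_{x-2h,t}\,dh\,.
\]
For $\delta=1$ the right-hand side is $\lesssim N_t(F)$ for every $x$, by H\"older's inequality. For any $\delta$ its $L^p$ norm is at most $N_t(F)$, by Minkowski's inequality. This proves absolute convergence and \eqref{eq:size}.

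Now let $t\ge\delta/2$. By \eqref{eq:exact} with $\xi=F_x$,
\[
\langle R_tF-F_x,\eta^\delta_x\rangle=\int\langle F_y-F_x,\rho^t_y\eta^\delta_x\rangle\,dy\,.
\]
We substitute $y=x-2h$, add and subtract the value $F_{x-h}$ at the midpoint, and use \eqref{eq:prod2}:
\[
|R_tF-F_x|_{x,\delta}\lesssim\fint_{B_\delta}|F_{x-h}-F_x|_{x,\delta}\,dh+\fint_{B_\delta}|F_{x-h}-F_{x-2h}|_{x-2h,\delta}\,dh\,.
\]
By Minkowski's inequality each term has $L^p$ norm at most $\omega_F(\delta)$. For the second one, replace $x$ by $x+2h$ inside the $L^p$ norm, and then $h$ by $-h$.
\end{proof}

\section{The Reconstruction Theorem by gluing}

The following theorem is due to Hairer~\cite{Hai14} for $p=q=\infty$, and its Besov version to Hairer and Labb\'e~\cite{HL17}.

\begin{theorem}\label{thm:main}
Let $\mathcal{T}=(A,T,G)$ be a regularity structure, $\alpha=\min A$, $\gamma>0$ and $p,q\in[1,\infty]$. Let $\bar\alpha=\alpha$ if $q=\infty$, and $\bar\alpha<\alpha$ otherwise. For every model $Z=(\Pi,\Gamma)$ there is exactly one continuous linear map $\cR_Z:\Dg\to\mathcal{B}^{\bar\alpha}_{p,q}$ with
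\begin{equation}\label{eq:main1}
\Bigg\|\bigg\|\sup_{\eta\in\Br}\frac{|\langle\cR_Zf-\Pi_xf(x),\eta^\delta_x\rangle|}{\delta^\gamma}\bigg\|_{L^p}\Bigg\|_{L^q_\delta}\lesssim\|\Pi\|_\gamma\|f\|_{\Dg}\,.
\end{equation}
If $\bar Z=(\bar\Pi,\bar\Gamma)$ is a second model and $\bar f\in\bDg$, then
\begin{multline}\label{eq:main2}
\Bigg\|\bigg\|\sup_{\eta\in\Br}\frac{|\langle\cR_Zf-\Pi_xf(x)-\cR_{\bar Z}\bar f+\bar\Pi_x\bar f(x),\eta^\delta_x\rangle|}{\delta^\gamma}\bigg\|_{L^p}\Bigg\|_{L^q_\delta}\\
\lesssim\|\Pi\|_\gamma\|f,\bar f\|_{\Dg}+\|\Pi-\bar\Pi\|_\gamma\|\bar f\|_{\bDg}\,.
\end{multline}
The implicit constants do not depend on $Z$, $\bar Z$, $f$ or $\bar f$.
\end{theorem}

\begin{remark}
The right-hand sides in \cite[Theorem 4.1]{ST18} carry additional factors $1+\|\Gamma\|_\gamma$ and an additional term involving $\|\Gamma-\bar\Gamma\|_\gamma$, so the bounds stated there follow from ours. (On the left of \eqref{eq:main2} we have corrected an evident misprint in the bars and signs.) The customary condition $r>|\min A|$ is not needed.
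\end{remark}

We first prove a statement about germs and then apply it to $F_x=\Pi_xf(x)$.

\subsection{The reconstruction theorem for germs}

\begin{prop}\label{prop:germs}
Let $F$ be a germ with $N_t(F)<\infty$ for all $t$ and $\delta^{-\gamma}\omega_F(\delta)\in L^q_\delta$. Then $\cR F:=\lim_{t\to0}R_tF$ exists in the norm $\|\cdot\|_*$, and
\begin{equation}\label{eq:germbound}
\big\|\delta^{-\gamma}N_\delta(\cR F-F)\big\|_{L^q_\delta}\lesssim\big\|\delta^{-\gamma}\omega_F(\delta)\big\|_{L^q_\delta}\,.
\end{equation}
No other distribution in place of $\cR F$ makes the left-hand side finite.
\end{prop}

\begin{proof}
Let $\Omega(\delta):=\sum_{n\ge0}\omega_F(2^{-n}\delta)$. The measure $\delta^{-1}d\delta$ is invariant under dilations, so
\begin{equation}\label{eq:Omega}
\big\|\delta^{-\gamma}\Omega(\delta)\big\|_{L^q_\delta}\le\sum_{n\ge0}2^{-n\gamma}\big\|\delta^{-\gamma}\omega_F(\delta)\big\|_{L^q_\delta}\lesssim\big\|\delta^{-\gamma}\omega_F(\delta)\big\|_{L^q_\delta}\,.
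\end{equation}
For $t/2\le t'\le t\le\delta$ we apply \eqref{eq:coarse} to the distribution $R_{t'}F-R_tF$, and then \eqref{eq:close} twice at scale $t$:
\begin{equation}\label{eq:step}
\begin{split}
\|R_{t'}F-R_tF\|_*+N_\delta(R_{t'}F-R_tF)&\lesssim N_t(R_{t'}F-F)+N_t(R_tF-F)\\
&\lesssim\omega_F(t)\,.
\end{split}
\end{equation}
By \eqref{eq:Omega} there is a $\delta_0$ with $\Omega(\delta_0)<\infty$. By \eqref{eq:step} the $\|\cdot\|_*$-oscillations of $t\mapsto R_tF$ on the intervals $[2^{-n-1}\delta_0,2^{-n}\delta_0]$ are then summable in $n$, so the limit $\cR F$ exists. For every $\delta$ and $x$ we may now write
\[
\cR F-F_x=(R_\delta F-F_x)+\sum_{n\ge0}\big(R_{2^{-n-1}\delta}F-R_{2^{-n}\delta}F\big)
\]
in the sense of distributions. The triangle inequality, \eqref{eq:close} and \eqref{eq:step} give $N_\delta(\cR F-F)\lesssim\Omega(\delta)$. Together with \eqref{eq:Omega} this is \eqref{eq:germbound}.

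If two distributions make the left-hand side finite, their difference $\xi$ satisfies $\delta^{-\gamma}N_\delta(\xi)\in L^q_\delta$. But $\|\xi\|_*\lesssim N_\delta(\xi)$ for all $\delta$ by \eqref{eq:coarse}, and $\delta^{-\gamma}\notin L^q_\delta$. Hence $\xi=0$.
\end{proof}

\subsection{The reconstruction theorem for modelled distributions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\alpha<\gamma$, since otherwise $\Dg=\{0\}$. Let $F_x:=\Pi_xf(x)$. By \eqref{eq:model},
\begin{equation}\label{eq:sizeF}
N_\delta(F)\le\|\Pi\|_\gamma\sum_\zeta\delta^\zeta\big\||f|_\zeta\big\|_{L^p}\le\delta^\alpha\|\Pi\|_\gamma\|f\|_{\Dg}<\infty\,.
\end{equation}

\emph{Existence and uniqueness.} We have $F_x-F_{x-h}=\Pi_x\big(\Delta_hf(x-h)\big)$, and $\delta^{\zeta-\gamma}\le\|h\|_\s^{\zeta-\gamma}$ for $h\in B_\delta$ and $\zeta<\gamma$. So \eqref{eq:model} gives
\[
\delta^{-\gamma}\omega_F(\delta)\le\|\Pi\|_\gamma\fint_{B_\delta}g(h)\,dh\,,\qquad g(h):=\sum_\zeta\|h\|_\s^{\zeta-\gamma}\big\||\Delta_hf|_\zeta\big\|_{L^p}\,.
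\]
The $L^q_\delta$ norm of this average is at most $\|g\|_{L^q_h}\le\|f\|_{\Dg}$. This is clear for $q=\infty$, and for $q<\infty$ Jensen's inequality and Fubini's theorem yield
\[
\int_0^1\Big(\fint_{B_\delta}g\Big)^q\frac{d\delta}{\delta}\le\int_{B_1}g(h)^q\int_{\|h\|_\s}^1\frac{d\delta}{\delta^{|\s|+1}}\,dh\le\int_{B_1}g(h)^q\frac{dh}{\|h\|_\s^{|\s|}}\,.
\]
By Proposition~\ref{prop:germs}, $\cR_Zf:=\cR F$ is the unique distribution satisfying \eqref{eq:main1}. It is linear in $f$ because each $R_t$ is linear.

\emph{Continuity into $\mathcal{B}^{\bar\alpha}_{p,q}$.} Since $\bar\alpha<\gamma$ and $\delta^{\alpha-\bar\alpha}\in L^q_\delta$, the bounds \eqref{eq:main1} and \eqref{eq:sizeF} give
\begin{align*}
\big\|\delta^{-\bar\alpha}N_\delta(\cR_Zf)\big\|_{L^q_\delta}&\le\big\|\delta^{-\gamma}N_\delta(\cR_Zf-F)\big\|_{L^q_\delta}+\big\|\delta^{-\bar\alpha}N_\delta(F)\big\|_{L^q_\delta}\\
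&\lesssim\|\Pi\|_\gamma\|f\|_{\Dg}\,.
\end{align*}
The same bound holds for $N_1(\cR_Zf)$, which by \eqref{eq:coarse} is $\lesssim N_\delta(\cR_Zf)$ for all $\delta\in[\frac12,1]$. We conclude by \eqref{eq:besov}.

\emph{Two models.} The germ $H_x:=\Pi_xf(x)-\bar\Pi_x\bar f(x)$ satisfies
\[
H_x-H_{x-h}=\Pi_x\big((\Delta_hf-\bar\Delta_h\bar f)(x-h)\big)+(\Pi_x-\bar\Pi_x)\big(\bar\Delta_h\bar f(x-h)\big)\,.
\]
Our estimate of $\omega_F$ used only the first bound in \eqref{eq:model}, so it applies to each of these two terms. It shows that $\|\delta^{-\gamma}\omega_H(\delta)\|_{L^q_\delta}$ is at most the right-hand side of \eqref{eq:main2}. By linearity $\cR H=\cR_Zf-\cR_{\bar Z}\bar f$, and \eqref{eq:germbound} for $H$ gives \eqref{eq:main2}.
\end{proof}

\begin{remark}
Suppose that $\Pi_x$ maps $T_n$ to polynomials of scaled degree $n$ for every $n\in\N$. Then the theorem also holds with $\alpha=\min(A\setminus\N)\wedge\gamma$. Indeed, the test functions in the Besov norm remove from the sum in \eqref{eq:sizeF} all $\zeta\in\N$ with $\zeta\le\bar\alpha$, and $\delta^{\zeta-\bar\alpha}\in L^q_\delta$ for the remaining $\zeta$.
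\end{remark}

\begin{remark}
The modulus $\omega_F$ involves all test functions in $\Br$, which is exactly what the definition of a model provides. The theorems on germs in~\cite{CZ20,BL21,ZK23} start from a different hypothesis: a single test function, but used also at scales much smaller than the shift $h$. We make no claim about that variant.
\end{remark}

\section{Consequences for explicit reconstruction and rough integrals}

The formula $\cR F=\lim_{t\to0}R_tF$ can be read off directly in familiar situations.
\begin{enumerate}
\item If the $F_y$ are functions and $(y,z)\mapsto F_y(z)$ is continuous, then $R_tF(z)=\int\rho^t_y(z)F_y(z)\,dy$ converges to $F_z(z)$ locally uniformly. This is the well-known formula $\cR_Zf(z)=\big(\Pi_zf(z)\big)(z)$ from~\cite{Hai14}.
\item In general the approximation has order $\gamma$. Indeed $R_tF-\cR F=R_t(F-\cR F)$ by \eqref{eq:exact}, so for $F_x=\Pi_xf(x)$ the bounds \eqref{eq:size} and \eqref{eq:main1} give
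\[
\big\|\delta^{-\gamma}\|R_\delta F-\cR_Zf\|_*\big\|_{L^q_\delta}\lesssim\|\Pi\|_\gamma\|f\|_{\Dg}\,.
\]
\item Let $d=\s_1=r=1$ and $p=\infty$. Let $I:\R\to\R$ and $\Xi:\R^2\to\R$ be continuous with $|I_v-I_u-\Xi_{u,v}|\le C|v-u|^{1+\gamma}$ for $|v-u|\le1$. This is the relation between a rough integral $I=\int Y\,d\mathbf{X}$ and its local approximation $\Xi_{u,v}=Y_uX_{u,v}+Y'_u\mathbb{X}_{u,v}$, see~\cite{Gub04} and \cite[Chapter 4]{FH20}. For the germ $F_u=\partial_v\Xi_{u,v}$, integration by parts gives $N_t(F-I')\le2Ct^\gamma$. Hence, by \eqref{eq:exact} and \eqref{eq:size},
\[
\langle I',\psi\rangle=-\iint\Xi_{u,v}\,(\rho^t_u\psi)'(v)\,dv\,du+O(t^\gamma)
\]
for every test function $\psi$. In this sense $R_tF$ is a compensated Riemann sum in which the intervals have been replaced by bump functions.
\end{enumerate}

\section{Appendix}

\subsection{Measurability}

Let $F$ be a germ and let $\psi_\theta\in C_c^\infty$ depend continuously on a finite-dimensional parameter $\theta$. Then $\langle F_y,\psi_\theta\rangle$ is measurable in $y$ and continuous in $\theta$, hence jointly measurable. The smooth functions supported in $B_1$ form a separable Fr\'echet space, so all suprema over $\Br$ may be taken over one countable subset. This shows that all integrands above are measurable.

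It remains to check that $F_y=\Pi_yf(y)$ is a germ. By linearity it suffices to test against $\eta^1_x$ with $\eta\in\Br$, and
\[
\langle F_y,\eta^1_x\rangle=\langle\Pi_x\Gamma_{x,y}f(y),\eta^1_x\rangle\,.
\]
By \eqref{eq:model} the functional $\tau\mapsto\langle\Pi_x\tau,\eta^1_x\rangle$ is bounded on $T_{<\gamma}$. Again by \eqref{eq:model}, and since $\Gamma_{x,y'}-\Gamma_{x,y}=\Gamma_{x,y}(\Gamma_{y,y'}-\mathrm{id})$, the map $y\mapsto\Gamma_{x,y}$ is continuous in the operator norm on $T_{<\gamma}$. So $\langle F_y,\eta^1_x\rangle$ is a continuous function of $(y,f(y))$, and therefore measurable in $y$.

\end{document}
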